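\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title[Trace ideals of high syzygies]{Periodicity and Universality for Trace Ideals of High Syzygies}
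\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the trace ideals and the ideals of minors that occur far out in a minimal free resolution. We prove that the ideals of minors are eventually $2$-periodic over every local ring of codepth at most three and every Gorenstein ring of codepth at most four. In the Gorenstein case the same holds for the trace ideals of the syzygies. This settles a question of Brown, Dao and Sridhar, and both bounds are sharp. In the other direction, we give a Cohen-Macaulay ring of codepth four, an Artinian Gorenstein ring, and a symmetric numerical semigroup ring over which the set of $n$ with $\tr_R(\Omega^n_R(M))=\m$ can be, up to finitely many elements, any set decidable in polynomial space. In particular, a question of Dao and Eisenbud has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

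Let $(R,\m,k)$ be a commutative Noetherian local ring and let $M$ be a finitely generated $R$-module with minimal free resolution $(F,\partial)$. The \emph{trace ideal} $\tr_R(M)$ is the sum of the images of all homomorphisms $M\to R$; see \cite{Li17} for its basic theory. Lindo, Lyle and Maitra \cite{LLM26} compare $\tr_R(M)$ with $\tr_R(\Omega^1_R(M))$. They find that a containment holds for all torsion-free modules without free summands over very few numerical semigroup rings. One may still hope that the sequence $\tr_R(\Omega^n_R(M))$ becomes regular for large $n$. This is the problem we consider.

The trace of $\Omega^n_R(M)$ contains the ideal $I_1(\partial_n)$ of entries of $\partial_n$, with equality for $n>\dim R$ if $R$ is Gorenstein. So the problem is closely tied to the ideals of minors $I_r(\partial_n)$. Brown, Dao and Sridhar \cite{BDS} prove that these are eventually $2$-periodic over complete intersections and Golod rings, and hence over rings of codepth at most two. Eventual periodicity is also known for depth zero rings of Burch index at least two \cite{DE,BDS}, and for fiber products and Artinian stretched Gorenstein rings of residue characteristic other than two \cite{CDDJK}. It fails for examples of Gasharov and Peeva \cite{GP90}, although in those examples the sum of a few consecutive ideals is constant. This led to the following questions. The first is due to Dao and Eisenbud, and is recorded as open in \cite{CDDJK}.

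\begin{question}[{\cite[Questions 1.1 and 1.5]{BDS}}]\label{questions}\
\begin{enumerate}
\item[$(1)$] Given $M$ and $r$, is there an $\ell$ such that $I_r(\partial_{n+1})+\dots+I_r(\partial_{n+\ell})$ is independent of $n$ for $n\gg0$? Can $\ell$ be bounded in terms of $R$?
\item[$(2)$] Is there a module over a ring of codepth three whose ideals of minors are not eventually periodic?
\end{enumerate}
\end{question}

We answer both. Our first theorem shows that the answer to (2) is no.

\begin{theorem}\label{introthm1}
Suppose $R$ has codepth at most $3$, or is Gorenstein of codepth at most $4$. Then for every finitely generated $R$-module $M$ and every $r\ge1$, we have $I_r(\partial_n)=I_r(\partial_{n+2})$ for $n\gg0$. If $R$ is Gorenstein, then moreover $\tr_R(\Omega^n_R(M))=\tr_R(\Omega^{n+2}_R(M))$ for $n\gg0$.
\end{theorem}

In particular, traces of syzygies are eventually $2$-periodic over the ring of any symmetric numerical semigroup with at most five generators. Neither bound on the codepth can be raised, since the examples in \cite[Section 3]{GP90} include a ring of codepth four and a Gorenstein ring of codepth five. We do not know whether the statement on traces holds for non-Gorenstein rings of codepth at most three.

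Our second theorem shows that much more than periodicity is lost in codepth four. We say that $S\subseteq\mathbb N$ is \emph{decidable in polynomial space} if some Turing machine decides whether $n\in S$ using space polynomial in $\log n$. The primes, the squares and the powers of $2$ are examples.

\begin{theorem}\label{introthm2}
Let $k$ be any field, and let $(R,\m)$ be one of the following rings:
\begin{enumerate}
\item[$(1)$] the Cohen-Macaulay ring $k[\![x_1,x_2,y_1,y_2,s]\!]/((x_1,x_2)^2+(y_1,y_2)^2)$, of codepth four;
\item[$(2)$] the standard graded Artinian Gorenstein ring of length $72$ in Example \ref{exartin};
\item[$(3)$] the ring $k[\![t^{84},t^{91},t^{180},t^{192},t^{196},t^{204},t^{210},t^{216},t^{224},t^{228}]\!]$, which is Gorenstein.
\end{enumerate}
There is an ideal $\p\subsetneq\m$ with the following property. For every $S\subseteq\mathbb N$ decidable in polynomial space, there is a maximal Cohen-Macaulay $R$-module $M$ such that, for all $n\gg0$,
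\[\tr_R(\Omega^n_R(M))=I_1(\partial_n)=\begin{cases}\m&\text{if } n\in S,\\ \p&\text{if } n\notin S.\end{cases}\]
\end{theorem}

Thus, over a fixed numerical semigroup ring, the trace of a high syzygy can be $\m$ exactly when its index is prime. Both parts of Question \ref{questions} (1) have negative answers, and codepth four is the smallest codepth in which this happens. Some restriction on $S$ is unavoidable, because over a finite ring the sequence of trace ideals is computable.

The proof of Theorem \ref{introthm1} rests on the classification of Tor algebras in small codepth \cite{We89,AKM88,KM85} and on a growth theorem of Avramov \cite{Av89}. It uses operators of degree $-2$ on $F$, in the tradition of Eisenbud \cite{Ei80}; see \cite{Bu15} for related higher homotopies. These operators are not chain maps. The main point is that their failure to be chain maps occurs with such high rank that it does not affect minors of a fixed size. For Theorem \ref{introthm2}, the idea of placing noncommutative computations inside the homology of a commutative ring goes back to Anick \cite{An85} and Roos \cite{Ro05}, and encoding a machine by relations between words goes back to Post \cite{Po47}. What we add is a way to make a computation visible in one homological degree and in none of the later ones.

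Section \ref{prelim} collects the results we cite. Section \ref{periodic} proves Theorem \ref{introthm1} (see Theorem \ref{mainperiodic}). Section \ref{universal} proves a general realization result, Theorem \ref{mainuniversal}, and deduces Theorem \ref{introthm2} from it.

\section{Preliminaries}\label{prelim}

Modules over local rings are finitely generated. The \emph{codepth} of $R$ is its embedding dimension minus its depth. We write $\beta_n$ for the rank of $F_n$, and $\partial^M_n$ for $\partial_n$ when the module needs to be specified. For a matrix $X$ we let $I_r(X)$ be its ideal of $r\times r$ minors, with $I_0(X)=R$. The following is well known; compare \cite[Proposition 3.3]{LLM26}.

\begin{prop}\label{traceprop}
For $n\ge1$ we have $I_1(\partial_n)\subseteq\tr_R(\Omega^n_R(M))$. Equality holds if $\Ext^n_R(M,R)=0$, and in particular if $R$ is Gorenstein and $n>\dim R$.
\end{prop}

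\begin{proof}
The maps $\Omega^n_R(M)\to R$ are the cocycles of degree $n$ in $\Hom_R(F,R)$. The images of the coboundaries generate $I_1(\partial_n)$.
\end{proof}

In the next statement the letters $e,f,g,\omega$ denote elements of degree $1,2,3,4$.

\begin{theorem}\label{tables}
Let $R=Q/I$, where $(Q,\n,k)$ is regular local, $I\subseteq\n^2$ and $k$ is algebraically closed. Suppose $R$ is not a complete intersection, and has codepth $3$ or is Gorenstein of codepth $4$. Then the minimal $Q$-free resolution $A$ of $R$ is a graded-commutative DG $Q$-algebra. Set $H=A\otimes_Qk$ and $m=\dim_kH_1$. There is a homogeneous basis of $H_{\ge1}$ whose nonzero products are, up to order, as follows.
\begin{enumerate}
\item[$(1)$] In codepth $3$ we have $m\ge3$, and one of these cases holds:

$\mathbf T$: $e_1e_2=f_3$, $e_2e_3=f_1$, $e_3e_1=f_2$.

$\mathbf B$: $e_1e_2=f_3$, $e_1f_1=e_2f_2=g_1$.

$\mathbf G(\ell)$, $\ell\ge2$: $e_if_i=g_1$ for $i\le\ell$.

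$\mathbf H(p,q)$: $e_{p+1}e_i=f_i$ for $i\le p$, and $e_{p+1}f_{p+j}=g_j$ for $j\le q$.

\item[$(2)$] In codepth $4$ we have $m\ge5$. The basis consists of $e_i,g_i$ $(i\le m)$, $f_j,f'_j$ $(j<m)$ and $\omega$. We have $e_ig_i=f_jf_j'=\omega$, and the other products are given by one of these cases:

$\mathbf{GGO}$: there are none.

$\mathbf{GTE}$: $e_ie_j=\pm f_l$ and $e_if'_j=\pm g_l$ whenever $\{i,j,l\}=\{1,2,3\}$.

$\mathbf{GH}(p)$, $1\le p<m$: $e_{p+1}e_i=f_i$, $e_if_i'=g_{p+1}$ and $e_{p+1}f'_i=-g_i$ for $i\le p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The DG algebra structures are constructed in \cite{BE77}, \cite{KM80} and \cite{Ku87}. For (1) see \cite{We89} and \cite[Theorem 2.1]{AKM88}. For (2) see \cite[Theorem 2.2]{KM85}, \cite{Ku87} and \cite[Section 3]{Av89}.
\end{proof}

\begin{theorem}[{Avramov \cite[Theorem 1.6 and Section 3]{Av89}}]\label{growth}
Let $R$ be a complete ring as in Theorem \ref{tables}, and let $M$ be an $R$-module. Then one of the following holds:
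\begin{enumerate}
\item[$(1)$] $M$ has finite virtual projective dimension. That is, $R$ is the quotient of a local ring $Q'$ by a regular sequence, and $M$ has finite projective dimension over $Q'$.
\item[$(2)$] There is a real number $\gamma>1$ with $\beta_n\ge\gamma^n$ for $n\gg0$.
\end{enumerate}
\end{theorem}

Finally we recall some facts on Koszul algebras, for which we refer to \cite{PP05}. Let $G$ be a commutative Koszul $k$-algebra with quadratic dual $U=G^!$, and let $x_i$ and $\xi_i$ be dual bases of $G_1$ and $U_1$. The minimal resolution of $k$ over $G$ has terms $G\otimes_kU_n^*$ and differential $\sum_ix_i\otimes\xi_i^*$, where $\xi_i^*$ is the transpose of right multiplication by $\xi_i$. If $R_0$ is a local ring with $\gr R_0=G$, then this complex is the linear part of the minimal resolution of $k$ over $R_0$ \cite[Section 1]{HI05}. A tensor product $G'\otimes_kG''$ of Koszul algebras is Koszul. Its dual is $G'^!\otimes_kG''^!$, with the generators of the two factors anticommuting.

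\section{When traces of syzygies become periodic: $\tr_R(\Omega^n_R(M))=\tr_R(\Omega^{n+2}_R(M))$}\label{periodic}

Until Theorem \ref{mainperiodic}, the ring $R$ is as in Theorem \ref{tables}, the field $k$ is uncountable, and $M$ is an $R$-module. Let $\cB$ be the basis of $H_{\ge1}$ given there. We use the same letters for a lift of $\cB$ to a basis of $A_{\ge1}$. Let $\cB_0\subseteq\cB$ consist of the elements outside $(H_{\ge1})^2$. The remaining elements of $\cB$ span $(H_{\ge1})^2$.

Choose a minimal semifree resolution $A\otimes_Q\widetilde F$ of $M$ as a DG $A$-module, where $\widetilde F$ is a graded free $Q$-module. Tensoring it over $A$ with $R$ gives a minimal $R$-free resolution of $M$, so we may take $F=R\otimes_Q\widetilde F$. Write
\[d(1\otimes v)=1\otimes\widetilde\partial v+\sum_{h\in\cB}h\otimes t_h(v),\]
where $t_h$ has degree $-|h|-1$. For a $Q$-linear map $\alpha\colon A_i\to Q$ set $t_\alpha=\sum_{|h|=i}\alpha(h)t_h$. Applying $\varphi\colon A_1\to Q$ to the $A_1$-component of $d^2=0$ gives the following identity on $F$:
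\begin{equation}\label{commutator}
t_\varphi\partial=\partial t_\varphi-t_{\varphi d}.
\end{equation}

Set $E=\Ext_R(M,k)=\Hom_R(F,k)$. Each $h\in\cB$ acts on $E$ by $h\cdot x=x\circ t_h$, raising degree by $|h|+1$. We identify $\cB$ with its dual basis, so that each $\alpha\in H_i^*$ acts as $\sum\alpha(h)h$. A dot always denotes this action, and juxtaposition of elements of $\cB$ denotes the product in $H$. Let $\Pi\subseteq H_2^*$ be the space of functionals vanishing on $H_1^2$. It is spanned by $\cB_0\cap H_2$.

We first show how to absorb the last term of \eqref{commutator}.

\begin{lem}\label{minors}
Let $\fa\neq0$ be an ideal minimally generated by $\mu$ elements. Let $X=(X_1\mid X_2)$ be a matrix over $R$ in which $X_2$ has entries in $\fa$. Suppose that for every nonzero $\lambda\in\Hom_k(\fa/\m\fa,k)$, the scalar matrix $\lambda(X_2)$ has rank at least $r\mu$. Then $I_r(X_1+Y)\subseteq I_r(X)$ for every matrix $Y$ with entries in $\fa$.
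\end{lem}

\begin{proof}
Since $I_r(X_1+Y)\subseteq\sum_{j\le r}\fa^{r-j}I_j(X)$, it suffices to prove $\fa I_j(X)\subseteq I_{j+1}(X)$ for $j<r$. Let $B$ be a $j\times j$ submatrix of $X$. Let $W$ be the space of scalar vectors $v$ such that $\lambda(X_2)v$ vanishes in the rows of $B$ for all $\lambda$. It has codimension at most $j\mu$, so each $\lambda(X_2)$ with $\lambda\ne0$ has rank at least $\mu$ on $W$. As $\lambda$ ranges over $\mathbb P^{\mu-1}$, the kernels of these maps cannot cover $W$. Choose $v\in W$ outside all of them, and lift it to $R$.

The entries of the column $c=X_2v$ then generate $\fa$, and those in the rows of $B$ lie in $\m\fa$. Border $B$ by the column $c$ and by another row $i$, and expand the determinant along $c$. This shows that $c_i\det B\in I_{j+1}(X)+\m\fa I_j(X)$. Hence $\fa I_j(X)\subseteq I_{j+1}(X)+\m\fa I_j(X)$, and Nakayama's lemma applies.
\end{proof}

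\begin{prop}\label{criterion}
Suppose $\varphi\in H_1^*$ is injective on $E^n$ for $n\gg0$. Suppose also that the rank of $\upsilon\colon E^{n-1}\to E^{n+2}/\varphi\cdot E^n$ tends to infinity with $n$, uniformly for $0\ne\upsilon\in\Pi$. Then for each $r$ we have $I_r(\partial_n)\subseteq I_r(\partial_{n+2})$ for $n\gg0$.
\end{prop}

\begin{proof}
Lift $\varphi$ to a map $A_1\to Q$, and set $\fa=\varphi(dA_2)R$. For $n\gg0$ the map $t_\varphi\colon F_{n+2}\to F_n$ is surjective, so we may write $F_{n+2}=F_n\oplus K$ with $t_\varphi$ the projection. By \eqref{commutator},
\[t_\varphi\partial_{n+2}=(\,\partial_n-Y\mid X_2\,),\qquad X_2=-t_{\varphi d}|_K,\]
where $Y$ and $X_2$ have entries in $\fa$. As $I_r(t_\varphi\partial_{n+2})\subseteq I_r(\partial_{n+2})$, we are done if $\fa=0$.

Otherwise, let $\lambda$ be a nonzero functional on $\fa/\m\fa$, and define $\upsilon\in H_2^*$ by $\upsilon(f)=\lambda(\varphi(df))$. Then $\upsilon\neq0$. We have $\upsilon\in\Pi$ because $d(A_1^2)\subseteq IA_1$. The transpose of $-\lambda(X_2)$ is the map $\upsilon\colon E^{n-1}\to E^{n+2}/\varphi\cdot E^n$. So Lemma \ref{minors} applies for $n\gg0$.
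\end{proof}

To check these hypotheses we need to know the relations among the operators. A \emph{relation} is a family $x=(x_h)_{h\in\cB_0}$ in $E$ with $\sum h\cdot x_h=0$, where all the terms $h\cdot x_h$ have the same degree. We put $x_h=0$ for $h\in\cB\setminus\cB_0$.

The complex $A\otimes_Q\widetilde F$ is a $Q$-free resolution of $M$. Hence $\cC=\Hom_Q(A\otimes_Q\widetilde F,k)$ is exact in degrees above $\dim Q$. We view a cochain as a linear map $y\colon H\to E$, $a\mapsto y_a$. By minimality, the differential is
\begin{equation}\label{differential}
(Dy)_a=(-1)^{|a|}\sum_{h\in\cB}h\cdot y_{ah}.
\end{equation}

\begin{lem}\label{relations}\
\begin{enumerate}
\item[$(1)$] For every relation $x$ of sufficiently high degree there is a cochain $y$ with
\[x_a=(-1)^{|a|}\sum_{h\in\cB}h\cdot y_{ah}\qquad\text{for all }a\in\cB.\]
\item[$(2)$] Let $e,h\in\cB$ with $|e|=1$ and $eh\neq0$. If no other pair in $\cB$ has product $\pm eh$, then the operators $e$ and $h$ commute.
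\end{enumerate}
\end{lem}

\begin{proof}
A relation, extended by $x_1=0$, is a cocycle of $\cC$ because it vanishes on $(H_{\ge1})^2$. This gives (1). For (2), take $y$ with $y_{eh}=u$ and all other components zero. Then $0=(D^2y)_1=h\cdot e\cdot u-e\cdot h\cdot u$.
\end{proof}

\begin{lem}\label{descent}\
\begin{enumerate}
\item[$(1)$] Let $K\subseteq K'$ be graded subspaces of a finite direct sum of shifts of $E$, and let $h\in\cB$. If $K'\subseteq h\cdot K$ in high degrees, then in high degrees $K=K'=h\cdot K$ and $h$ is injective on $K$.
\item[$(2)$] Suppose some elements of $H_1^*$ commute on $E$ and have no common kernel in high degrees. Then some linear combination of them is injective in high degrees.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), put $\delta=|h|+1$. For $n\gg0$ we have
\[\dim (K')^n\le\dim(h\cdot K)^n\le\dim K^{n-\delta}\le\dim(K')^{n-\delta}.\]
A nonincreasing sequence of natural numbers is eventually constant, so these are equalities for $n\gg0$.

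For (2), regard $E$ as a module over the polynomial ring on the given operators. Let $\Gamma$ be the submodule of elements killed by a power of the irrelevant ideal. Every nonzero homogeneous element of $\Gamma$ has a nonzero multiple in the socle, so $\Gamma$ vanishes in high degrees. The module $E/\Gamma$ has countably many associated primes, none of them the irrelevant ideal. Since $k$ is uncountable, some linear form avoids all of them.
\end{proof}

Our goal is the following condition.

\medskip
\noindent$(*)$ \emph{There are $\varphi_1,\varphi_2\in H_1^*$ and a constant $c$ such that, for all $n\gg0$:}
\begin{enumerate}
\item[(a)] \emph{$\varphi_1$ is injective on $E^n$;}
\item[(b)] \emph{$\dim(\varphi_2\cdot E^n+\upsilon\cdot E^{n-1})\ge\beta_n+\beta_{n-3}-cn$ for all $0\neq\upsilon\in\Pi$.}
\end{enumerate}

\medskip
\noindent Part (a) gives $\beta_{n-1}\ge\beta_{n-3}$. So, given (a), part (b) holds if the kernel of $(\varphi_2,\upsilon)\colon E^n\oplus E^{n-1}\to E^{n+2}$ has dimension $O(n)$, uniformly in $\upsilon$. In the next three proofs, \emph{all assertions about elements and subspaces of $E$ are made in high degrees}. A cochain $y$ attached to a relation is always one given by Lemma \ref{relations} (1).

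\begin{lem}\label{classesTBH}
Condition $(*)$ holds in the classes $\mathbf T$, $\mathbf B$ and $\mathbf H(p,q)$.
\end{lem}

\begin{proof}
Note that if $a\in\cB$ is not a factor of any nonzero product, then $x_a=0$ in every relation.

\emph{Class $\mathbf T$.} The operators $e_1,e_2,e_3$ commute, and Lemma \ref{relations} (1) says that every relation among them is a Koszul boundary. So a minimal presentation of $E$ over the polynomial ring on these operators has finitely many relations. Thus $E$ is the direct sum of a finitely generated module and a free module, and it has no socle in high degrees. Lemma \ref{descent} (2) gives an injective $\varphi_1$, and we take $\varphi_2=\varphi_1$. No element of degree two is a factor of a nonzero product. So $\varphi_2\cdot x+\upsilon\cdot x'=0$ forces $x'=0$, and then $x=0$.

\emph{Class $\mathbf B$.} Put $e=e_3$ and $L=\sum_{h\in\cB_0\setminus\{e\}}h\cdot E$. Every relation has $x_e=0$ and has all its components in $L$. It follows that $e$ is injective, that $e\cdot E\cap L=0$, and that $e\cdot x+\upsilon\cdot x'=0$ forces $x=0$ and $x'\in L$. Hence $(e,\upsilon)$ is injective on $E^n\oplus e\cdot E^{n-3}$, and we take $\varphi_1=\varphi_2=e$.

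\emph{Class $\mathbf H(p,q)$.} Put $\chi=e_{p+1}$, and let $Z$ be the space of relations with $x_\chi=0$. For $x\in Z$ we have
\[x_h=\chi\cdot y_{\chi h}\quad(h\in\cB_0\setminus\{\chi\}),\qquad 0=x_\chi=-\sum_{h\in\cB_0\setminus\{\chi\}}h\cdot y_{\chi h}.\]
Thus $Z\subseteq\chi\cdot Z$, where $\chi$ acts on each component. So the graded pieces of $Z$ have bounded dimension, and $\chi$ is injective on $Z$ by Lemma \ref{descent} (1).

Let $\varphi_2=e_1$ if $p\ge1$, and $\varphi_2=e_2$ if $p=0$. The kernel of $(\varphi_2,\upsilon)$ embeds in $Z$, so it has bounded dimension. If $p=0$, then $e_2$ is not a factor of any nonzero product, so it is injective. If $p\ge1$, then $e_1$ commutes with $\chi$, and $\chi$ is injective on $\ker e_1\subseteq Z$. In this case Lemma \ref{descent} (2) gives $\varphi_1$.
\end{proof}

\begin{lem}\label{classesG}
Condition $(*)$ holds in the classes $\mathbf G(\ell)$, $\mathbf{GGO}$, $\mathbf{GTE}$, and $\mathbf{GH}(p)$ with $p<m-1$.
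\end{lem}

\begin{proof}
In class $\mathbf G(\ell)$ put $(e,g,e',g',w)=(e_1,f_1,e_2,f_2,g_1)$. In the other classes put $(e,g,e',g',w)=(e_m,g_m,e_1,g_1,\omega)$. In every case $e,g,e'\in\cB_0$, and the only nonzero products having $e$, $g$ or $g'$ as a factor are $eg=e'g'=w$. Moreover, if $a,h\in\cB$ and $ah\notin kw$, then $h\in\cB_0\setminus\{e,g\}$.

Set $L=\sum_{h\in\cB_0\setminus\{e,g\}}h\cdot E$. For a relation $x$, write $u=y_w$. Then
\begin{equation}\label{pivot}
x_e=\pm g\cdot u,\qquad x_g=\pm e\cdot u,\qquad x_{g'}=\pm e'\cdot u,
\end{equation}
and if $u=0$ then every component of $x$ lies in $L$.

We claim that $e$ is injective. Put $K_e=\ker e\cap\ker e'$ and $K_g=\ker g\cap\ker e'$. Applying \eqref{pivot} to relations with a single term gives $\ker e\subseteq g\cdot K_e$ and $\ker g\subseteq e\cdot K_g$. By Lemma \ref{descent} (1),
\begin{equation}\label{kernels}
\ker e=K_e=g\cdot K_e,\qquad\ker g=K_g=e\cdot K_g,\qquad\ker e\cap\ker g=0.
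\end{equation}
Let $z\in\ker e$. Then $e'\cdot z=0$. For this relation, \eqref{pivot} gives $u\in\ker e\cap\ker g=0$, so $z\in L$. By \eqref{kernels} we can also write $z=g\cdot z'$. Equating these two expressions for $z$ gives a second relation, with $x_e=0$ and $x_g=z'$. Now \eqref{pivot} gives $z'\in e\cdot\ker g=\ker g$. Hence $z=0$, which proves the claim. We take $\varphi_1=\varphi_2=e$.

In class $\mathbf G(\ell)$, exchanging the indices $1$ and $2$ in \eqref{kernels} gives $\ker f_2\subseteq\ker e_1=0$. A relation $e_1\cdot x+\upsilon\cdot x'=0$ has $\pm f_2\cdot u=x_{e_2}=0$, so $u=0$. All products lie in $kw$, so the relation is zero. This proves (b).

In the other classes $g$ has degree three. Any relation with $x_g=0$ has $u=0$, because $e$ is injective. So it has $x_e=0$ and all its components in $L$. Part (b) now follows exactly as in class $\mathbf B$.
\end{proof}

\begin{lem}\label{classGH}
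Condition $(*)$ holds in the class $\mathbf{GH}(m-1)$.
\end{lem}

\begin{proof}
Put $\chi=e_m$ and $w=g_m$, and let $\cV=\{e_i,f'_i\mid i<m\}$. For $h\in\cV$ let $h^\vee\in\cV$ be the element with $hh^\vee=w$. The span $H'$ of $1$, $\cV$ and $w$ is a subalgebra, $H=H'\oplus\chi H'$, and $\cB_0=\cV\cup\{\chi\}$. The operator $\chi$ commutes with $\cV$ by Lemma \ref{relations} (2).

Let $\cC'\subseteq\cC$ be the subcomplex of cochains vanishing on $\chi H'$, and let $Z$ be the space of relations supported on $\cV$. By \eqref{differential}, the coboundary of $y\in\cC'$ has $w$-component zero, and its $\cV$-components form the relation $\rho(y_w)$, where $\rho(u)=(\pm h^\vee\cdot u)_{h\in\cV}$. Set $\overline Z=Z/\rho(E)$.

\emph{Step 1: $\overline Z$ is a finitely generated $k[\chi]$-module.} The map $y\mapsto(y_{\chi a})_{a\in H'}$ identifies $\cC/\cC'$ with a shift of $\cC'$. The connecting map $\theta$ is an endomorphism of degree two of the cohomology $Y$ of $\cC'$. It is surjective in high degrees, so $Y$ is finitely generated over $k[\theta]$. Let $y\in\cC'$ be a cocycle with $y_w=0$. By \eqref{differential}, the class $\theta[y]$ is represented by a cocycle whose $w$-component is zero and whose $h$-component is $\chi\cdot y_h$ for $h\in\cV$. So the classes of such cocycles form a $k[\theta]$-submodule of $Y$. Taking $\cV$-components maps this submodule onto $\overline Z$ and carries $\theta$ to $\chi$. This proves Step 1. In particular, the graded pieces of $\overline Z$ have dimension at most some constant $b$.

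\emph{Step 2: bounding the kernels.} Let $N_0$ be the common kernel of $\cV$, and let $N_i$ be the common kernel of $\cV\setminus\{f'_i\}$. An element of $\ker e_i$ is a relation with one term, and its class in $\overline Z$ vanishes exactly when it lies in $f'_i\cdot N_i$. We have $N_1\subseteq\ker e_1$ and $N_1\cap\ker f'_1=N_0$. Writing $\kappa(n)=\dim(\ker e_1)^n$, we obtain
\[\kappa(n)\le b+\kappa(n-3)-\dim N_0^{n-3}.\]
Hence $\kappa(n)=O(n)$ and $\sum_{j\le n}\dim N_0^j=O(n)$.

Similarly, an element of $\ker f'_2$ with zero class in $\overline Z$ lies in $e_2\cdot\ker e_1$. So $\dim(\ker f'_2)^n=O(n)$. The kernel of $(e_1,\upsilon)$ embeds in $Z$. If one of its elements equals $\rho(u)$, then looking at the $e_2$-component gives $f'_2\cdot u=0$. So this kernel has dimension $O(n)$, uniformly in $\upsilon$. We take $\varphi_2=e_1$.

\emph{Step 3: finding $\varphi_1$.} Let $E_\chi\subseteq E$ be the subspace of elements killed by a power of $\chi$, and put $K_i=\ker e_i\cap E_\chi$ for $i=1,2$. By Lemma \ref{descent} (2), it suffices to show $K_1=0$.

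The graded $k[\chi]$-module $N_0/(N_0\cap E_\chi)$ is torsion-free and bounded below, hence free. It has finite rank by Step 2. Let $z\in K_i$. Its class in $\overline Z$ is $\chi$-torsion, and so is zero by Step 1. Thus $z=f'_i\cdot u$ with $u\in N_i$, and $\chi^j\cdot u\in N_0$ for some $j$. The degree of $u$ exceeds the degrees of the generators of $N_0/(N_0\cap E_\chi)$. So there is $u_0\in N_0$ with $\chi^j\cdot(u-u_0)\in E_\chi$. Replacing $u$ by $u-u_0$ shows that $K_i\subseteq f'_i\cdot(N_i\cap E_\chi)$.

We also have $N_i\cap E_\chi\subseteq K_1\cap K_2$. By Lemma \ref{descent} (1), $K_i=N_i\cap E_\chi$, and $f'_i$ is injective on $K_i$. Therefore $K_1\subseteq K_2\subseteq N_2\subseteq\ker f'_1$, and $K_1=0$.
\end{proof}

We can now prove Theorem \ref{introthm1}.

\begin{theorem}\label{mainperiodic}
Let $R$ be a local ring of codepth at most $3$, or a Gorenstein local ring of codepth at most $4$. For every $R$-module $M$ and every $r\ge1$, we have $I_r(\partial_n)=I_r(\partial_{n+2})$ for $n\gg0$. If $R$ is Gorenstein, then $\tr_R(\Omega^n_R(M))=\tr_R(\Omega^{n+2}_R(M))$ for $n\gg0$.
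\end{theorem}

\begin{proof}
The second assertion follows from the first and Proposition \ref{traceprop}. There is a flat local map $R\to R'$ such that $R'$ is complete, has maximal ideal $\m R'$, and has uncountable algebraically closed residue field. Base change along it preserves the hypotheses and minimal resolutions, and it detects equality of ideals. So we may assume $R=R'$. Complete intersections and rings of codepth at most two are covered by \cite[Theorem 1.2 and Corollary 1.4]{BDS}, so we may assume $R$ is as in Theorem \ref{tables}. Since $R$ is Noetherian, it suffices to prove $I_r(\partial_n)\subseteq I_r(\partial_{n+2})$ for $n\gg0$.

Suppose $M$ has finite virtual projective dimension. Then $E$ is finitely generated over the polynomial ring of Eisenbud operators \cite{Gu74,Ei80}, and a general linear form is injective in high degrees. This gives a chain map $t\colon F\to F$ of degree $-2$ that is surjective in high degrees. Then $I_r(\partial_n)=I_r(\partial_nt)=I_r(t\partial_{n+2})\subseteq I_r(\partial_{n+2})$.

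Otherwise $\beta_n$ grows exponentially, by Theorem \ref{growth}. Condition $(*)$ holds by Lemmas \ref{classesTBH}, \ref{classesG} and \ref{classGH}. For each $n\gg0$, the elements $\varphi\in H_1^*$ satisfying (a) form a nonempty Zariski open set. So do those satisfying (b), since the projection $H_1^*\times\mathbb P(\Pi)\to H_1^*$ is closed. As $k$ is uncountable, a single $\varphi$ satisfies (a) and (b) for all $n\gg0$. For this $\varphi$ and any $0\ne\upsilon\in\Pi$, the rank of $\upsilon\colon E^{n-1}\to E^{n+2}/\varphi\cdot E^n$ is at least $\beta_{n-3}-cn$. This tends to infinity, so Proposition \ref{criterion} completes the proof.
\end{proof}

\section{On prescribing the ideals $\tr_R(\Omega^n_R(M))$}\label{universal}

In this section $k$ is any field. We fix a complete local $k$-algebra $(R_0,\m_0,k)$ satisfying the following condition.

\medskip
\noindent$(\dagger)$ \emph{We have $\gr R_0\cong G'\otimes_kG''$, where each of $G'$ and $G''$ is a Koszul algebra containing linearly independent linear forms $z_1,z_2$ with $(z_1,z_2)^2=0$.}

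\medskip
Set $R=R_0[\![s]\!]$, $\p=\m_0R$ and $C=k[\![s]\!]=R/\p$. Let $U$ be the quadratic dual of $\gr R_0$, and put $U_C=U\otimes_kC$, with $C$ in degree zero. We first pass from $U_C$-modules to $R$-modules.

\begin{prop}\label{realize}
Let $N$ be a graded left $U_C$-module having a finite presentation with generators in degree $0$ and relations in degrees at most $3$. Suppose $N_2$ is free over $C$. Then there is an $R$-module $M$, finite and free over $C$ and killed by $\p^2$, such that for all $n\ge1$ the $C$-modules $\coker(\partial_n^M\otimes_RC)$ and $N_{n+2}$ have isomorphic torsion submodules.
\end{prop}

\begin{proof}
Let $\mathcal R\subseteq U_1\otimes_kU_1$ be the space of relations of $U$. For any graded $U$-module, the complex
\[\mathcal R\otimes_kN_{j-2}\to U_1\otimes_kN_{j-1}\to N_j\to0\]
computes the degree $j$ parts of $\Tor^U_1(k,N)$ and $\Tor^U_0(k,N)$. By hypothesis it is exact for $j\ge4$, and its second map is onto for $j\ge1$. For $j\ge4$ it is also the corresponding complex for $N_{\ge2}$. Hence $N_{\ge2}$ is generated by $N_2$, with relations in degree $3$. In other words, there is a presentation
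\[U_C(-1)\otimes_CV_1\xrightarrow{\ \theta\ }U_C\otimes_CV_0\to N_{\ge2}(2)\to0,\qquad\theta(u\otimes v)=\sum_iu\xi_i\otimes X_iv,\]
where $V_0,V_1$ are finite free $C$-modules and the maps $X_i\colon V_1\to V_0$ are $C$-linear. The degree $n$ component $\theta_n$ has cokernel $N_{n+2}$.

Let $x_i$ be generators of $\m_0$ dual to the $\xi_i$, and let $M=V_0^*\oplus V_1^*$, with duals taken over $C$. Let $x_i$ act by $X_i^T\colon V_0^*\to V_1^*$ and by zero on $V_1^*$. This makes $M$ a module over $R/\p^2=(R_0/\m_0^2)[\![s]\!]$.

Since $R$ is flat over $R_0$, we have $\Tor^R(M,C)\cong\Tor^{R_0}(M,k)$ as $C$-modules. Since $\m_0^2M=0$, the latter is computed by the linear part of the resolution of $k$. It is therefore the homology of $M\otimes_kU^*$ with differential $\sum x_i\otimes\xi_i^*$. This complex is the direct sum of the maps $\theta_n^T$, so
\[\Tor^R_{n-1}(M,C)\cong\coker\theta_n^T\oplus\ker\theta_{n-1}^T.\]
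The second summand is free over the discrete valuation ring $C$. By Smith normal form, the first has the same torsion as $\coker\theta_n=N_{n+2}$. Finally, $\Tor^R_{n-1}(M,C)$ and $\coker(\partial_n^M\otimes_RC)$ have the same torsion.
\end{proof}

We build $N$ from a Turing machine with a finite tape and the alphabet $\{a,b\}$. It is convenient to place the head between cells. A \emph{configuration} is a word $uqv$, where $u,v$ are words in $a,b$ and $q$ is one of finitely many states. The instructions have the form $qc\to c'q'$ or $cq\to q'c'$, with $c,c'\in\{a,b\}$. Each state looks in only one direction and has at most one instruction for each letter, so a configuration has at most one successor. The machine halts when there is no successor, for instance when it looks beyond the end of the tape. There is an initial state $q_0$, and an accepting state $q_+$ that has no instructions. An ordinary one-tape machine is easily put in this form.

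\begin{lem}\label{machine}
Let $S\subseteq\mathbb N$ be decidable in polynomial space. There are a machine and a set $S'\subseteq\{3,4,\dots\}$, differing from $S+2$ by a finite set, with the following properties for all words $u,v$.
\begin{enumerate}
\item[$(1)$] Started at $uq_0v$, the machine halts, and the word on the tape is then again $uv$.
\item[$(2)$] It halts in the state $q_+$ if and only if $u=u'ba^i$ and $v=a^jbv'$ with $i+j+2\in S'$.
\end{enumerate}
\end{lem}

\begin{proof}
Without changing the tape, the machine looks for the last $b$ of $u$ and then for the first $b$ of $v$. If either is missing, it reaches the end of the tape and halts. Otherwise it has found a segment $ba^{n-2}b$, and from then on it reads no cell outside this segment.

Fix a polynomial space decision procedure for $S+2$. Enlarge its tape alphabet so that there are spare tracks for counting. Encode this alphabet by words of a common length $\ell$ that begin and end with $a$, the blank being $a^\ell$. The machine stores $n-2$ modulo $\ell$ in its state. If this residue is nonzero, it writes a temporary $b$ so as to leave a blank stretch of length divisible by $\ell$ between two letters $b$. It recognizes the ends of this stretch by reading $b$ at a block boundary. It can therefore simulate any computation confined to $\lfloor(n-2)/\ell\rfloor$ cells.

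On these cells it counts the cells, computes $n$ in binary, and runs the decision procedure. It rejects if it runs out of space or if $n\le2$. It then restores the segment to $ba^{n-2}b$ and halts, in the state $q_+$ exactly when the procedure has accepted. The space required is polynomial in $\log n$, so it is available for $n\gg0$.
\end{proof}

Let $T=k\langle a,b\rangle$ be the free algebra. Let $P$ be the graded $T$-bimodule generated in degree zero by the states of the machine. Its relations are $q_+=0$, together with $qc=c'q'$ or $cq=q'c'$ for each instruction. Set
\[\Lambda=T/(cbc'\mid c,c'\in\{a,b\}).\]
A basis of $\Lambda$ consists of the words in which $b$ occurs only at the ends. Each word $ba^{n-2}b$ is nonzero in $\Lambda$ and is killed by both letters on both sides. This is what confines each computation to a single degree.

\begin{lem}\label{bimodules}
Define bimodule maps $\alpha\colon T\otimes_kT\to P$ and $\pi\colon T\otimes_kT\to\Lambda$ by $\alpha(u\otimes v)=uq_0v$ and $\pi(u\otimes v)=uv$. Then $\pi(\ker\alpha)$ has basis $\{ba^{n-2}b\mid n\in S'\}$.
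\end{lem}

\begin{proof}
Consider the equivalence relation on configurations generated by the moves of the machine. The classes that contain no accepting configuration form a basis of $P$. Since successors are unique, two configurations from which the machine halts are equivalent exactly when it halts in the same configuration. So $\ker\alpha$ is spanned by elements of two kinds: differences $u\otimes v-u'\otimes v'$ whose runs end in the same configuration, and elements $u\otimes v$ whose runs end in $q_+$.

Elements of the first kind are killed by $\pi$, by Lemma \ref{machine} (1). For the second kind, $uv$ contains a segment $ba^{n-2}b$ with $n\in S'$, and $uv=0$ in $\Lambda$ unless this segment is the whole word. Conversely, $b\otimes a^{n-2}b\in\ker\alpha$ for each $n\in S'$.
\end{proof}

\begin{prop}\label{sparse}
There is a $U_C$-module $N$ as in Proposition \ref{realize} such that the torsion submodule of $N_n$ is $C/(s)$ for $n\in S'$, and is zero otherwise.
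\end{prop}

\begin{proof}
Let $\cT$ be the algebra generated by $\xi_a,\xi_b,\eta_a,\eta_b$, with the relations $\xi_c\eta_{c'}=-\eta_{c'}\xi_c$. Graded $T$-bimodules are the same as graded left $\cT$-modules, via $\xi_cp=cp$ and $\eta_cp=(-1)^{|p|}pc$. Under this correspondence $T\otimes_kT$ becomes $\cT$.

The quadratic dual of $k[z_1,z_2]/(z_1,z_2)^2$ is $T$. So $(\dagger)$ gives surjections $G'^!\to T$ and $G''^!\to T$, which split because $T$ is free. We obtain a surjection $\epsilon\colon U\to\cT$ with a section, and we use the section to regard $\cT$ as a subalgebra of $U$.

Put $\widetilde P=U\otimes_{\cT}P$. It has a finite presentation with generators in degree $0$ and relations in degrees at most $1$.

Regard $\Lambda$ as a $U$-module through $\epsilon$. We claim that it is presented by one generator $1_\Lambda$, annihilated by $U_1\cap\ker\epsilon$, by the elements $\xi_c-\eta_c$, and by the elements $\xi_c\xi_b\xi_{c'}$. In the module with this presentation, let $W$ be the span of the words in $\xi_a,\xi_b$ applied to the generator. Then $W$ is also the span of the words in $\eta_a,\eta_b$ applied to the generator. The elements of $G'^!_1\cap\ker\epsilon$ anticommute with the $\eta_c$, so they kill $W$. Likewise $G''^!_1\cap\ker\epsilon$ kills $W$. Hence $W$ is the whole module. A word containing $\xi_c\xi_b\xi_{c'}$ gives zero, as one sees by converting the letters to the right of this subword into letters $\eta$ and moving them to the left. This proves the claim.

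Define $\widetilde\alpha\colon U\to\widetilde P$ by $z\mapsto z\otimes q_0$, and put $\widetilde\pi=\pi\epsilon\colon U\to\Lambda$. We have $\ker\alpha\subseteq\ker\widetilde\alpha$. The map $\widetilde P\to P$ induced by $\epsilon$ shows that $\epsilon(\ker\widetilde\alpha)\subseteq\ker\alpha$. Hence $\widetilde\pi(\ker\widetilde\alpha)=\pi(\ker\alpha)$. Now set
\[N=\bigl((\widetilde P\oplus\Lambda)\otimes_kC\bigr)\big/\,U_C\,(q_0-s1_\Lambda).\]
It has a presentation of the required form. The $C$-module $N_n$ is the cokernel of
\[(\widetilde\alpha,-s\widetilde\pi)\colon U_n\otimes_kC\to(\widetilde P_n\oplus\Lambda_n)\otimes_kC.\]
The relations coming from a complement to $\ker\widetilde\alpha$ in $U_n$ serve only to eliminate a basis of $\widetilde\alpha(U_n)$. The remaining relations are $s\,\widetilde\pi(\ker\widetilde\alpha)_n$. So Lemma \ref{bimodules} gives the torsion of $N_n$. Since $2\notin S'$, the module $N_2$ is free.
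\end{proof}

Combining these results gives the main theorem of this section.

\begin{theorem}\label{mainuniversal}
Let $R_0$ satisfy $(\dagger)$, let $R=R_0[\![s]\!]$, and let $S\subseteq\mathbb N$ be decidable in polynomial space.
\begin{enumerate}
\item[$(1)$] There is an $R$-module $M$, finite and free over $k[\![s]\!]$, such that for $n\gg0$ we have $I_1(\partial_n^M)=\m$ if $n\in S$, and $I_1(\partial_n^M)=\p$ if $n\notin S$.
\item[$(2)$] Let $y\in\m_0$ and $\overline R=R_0[s]/(s^2-y)$. The same conclusion on $I_1$ holds for $\overline M=M\otimes_R\overline R$, with the ideals $\m\overline R$ and $\p\overline R$. These have colength one and two.
\item[$(3)$] If $R_0$ is Gorenstein, then $\tr_{\overline R}(\Omega^n_{\overline R}(\overline M))=I_1(\partial_n^{\overline M})$ for $n>\dim R_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{realize} to the module $N$ of Proposition \ref{sparse}, and call the result $M'$. The entries of $\partial_n^{M'}\otimes_RC$ lie in $sC$. So they generate $sC$ if $n+2\in S'$, and they are zero otherwise.

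Next we check that $I_1(\partial_n^{R/\p})=\p$ for all $n\ge1$. The minimal resolution of $R/\p$ is extended from that of $k$ over $R_0$, which is the acyclic closure \cite[Section 6.3]{Av98}. It has exterior variables $X_i$ with $\partial X_i=x_i$, and it has a divided power variable of degree two because $R_0$ is singular. There are at least two $X_i$. So for each $i$ there is a monomial $\nu$ of degree $n-1$ not involving $X_i$, and $x_i$ is the coefficient of $\nu$ in $\partial(X_i\nu)$. Hence $M=M'\oplus R/\p$ satisfies (1).

The element $s^2-y$ is regular on $R$. It is regular on $M$ because $s$ is regular and $y$ is nilpotent on $M$. So the minimal resolution of $M$ reduces to that of $\overline M$ over $R/(s^2-y)=\overline R$. Since $\overline R/\p\overline R=k[s]/(s^2)$, this gives (2). Part (3) follows from Proposition \ref{traceprop}.
\end{proof}

The next three examples prove Theorem \ref{introthm2}.

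\begin{example}\label{excodepth}
Theorem \ref{introthm2} holds for $R=k[\![x_1,x_2,y_1,y_2,s]\!]/((x_1,x_2)^2+(y_1,y_2)^2)$. Its assertion about $I_1$ also holds for $R/(s^2-y_1)$, an Artinian ring of embedding dimension four.
\end{example}

\begin{proof}
The ring $R_0=R/(s)$ satisfies $(\dagger)$, and the module $M$ of Theorem \ref{mainuniversal} is maximal Cohen-Macaulay. It remains to compute the traces. Let $n\gg0$. If $n\notin S$, then $\Omega^n_R(M)\subseteq\p F_{n-1}$ is killed by $x_1y_1$. So its trace lies in $(0:x_1y_1)=\p$. If $n\in S$, then $\Omega^n_R(M)/s\Omega^n_R(M)=\Omega^n_{R_0}(M/sM)$ is killed by $x_1y_1$. So $\Omega^n_R(M)$ has no nonzero free summand, and its trace lies in $\m$. The reverse containments follow from Proposition \ref{traceprop}. The last assertion is Theorem \ref{mainuniversal} (2).
\end{proof}

For $e\ge6$, let $G_e$ be the graded $k$-algebra with basis $1,z_1,\dots,z_{e-2},z$, where $|z_i|=1$ and $|z|=2$. We set $z_iz_j=z$ if $i+j=e-1$, and $z_iz_j=0$ otherwise. Then $G_e$ is Gorenstein and $(z_1,z_2)^2=0$. It is Koszul by \cite[Theorem 1.1]{AIS08}, since $z_1^2=0$ and $z_1(G_e)_1=(G_e)_2$.

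\begin{example}\label{exartin}
Theorem \ref{introthm2} holds for $G_6\otimes_kG_6\otimes_kk[s]/(s^2)$.
\end{example}

\begin{proof}
Apply Theorem \ref{mainuniversal} with $R_0=G_6\otimes_kG_6$ and $y=0$.
\end{proof}

\begin{example}\label{exsemigroup}
The semigroup $\langle84,91,180,192,196,204,210,216,224,228\rangle$ is symmetric, and Theorem \ref{introthm2} holds for its ring.
\end{example}

\begin{proof}
For $e\ge6$ let $\Gamma_e=\langle e,2e+1,2e+2,\dots,3e-2\rangle$. Put $x=t^e$. The ring $k[\![\Gamma_e]\!]$ is free over $k[\![x]\!]$, with basis $1$, $z_i=t^{2e+i}$ $(1\le i\le e-2)$ and $z=t^{5e-1}$. Give $x$ and the $z_i$ weight one, and give $z$ weight two. The product $z_iz_j$ equals
\[x^2z_{i+j},\qquad z,\qquad x^5,\qquad x^3z_{i+j-e}\]
according as $i+j<e-1$, $i+j=e-1$, $i+j=e$ or $i+j>e$. We also have $zz_1=x^7$, $zz_i=x^5z_{i-1}$ for $i\ge2$, and $z^2=x^7z_{e-2}$. So the weights define a multiplicative filtration with associated graded ring $G_e[x]$.

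Let $R_0=k[\![\Gamma_6]\!]\otimes_{k[\![x]\!]}k[\![\Gamma_7]\!]$. The tensor product filtration has associated graded ring $G_6\otimes_kG_7[x]$. This ring is generated in degree one, so the filtration is the $\m_0$-adic one. Thus $R_0$ is Gorenstein and satisfies $(\dagger)$. It is free of rank $42$ over $k[\![x]\!]$, and it maps onto the ring of
\[\Gamma=7\Gamma_6+6\Gamma_7=\langle42,90,91,96,98,102,105,108,112,114\rangle,\]
with $x\mapsto t^{42}$. The target also has rank $42$, so $R_0\cong k[\![\Gamma]\!]$.

Take $y=t^{91}$. Then $\overline R=R_0[s]/(s^2-y)$ maps onto the ring of the semigroup generated by $2\Gamma$ and $91$, which is the semigroup in the statement. As $91$ is odd, both rings have rank two over $R_0$, so the map is an isomorphism. In particular this ring is Gorenstein. Apply Theorem \ref{mainuniversal} to the set $S+1$, and replace $\overline M$ by its first syzygy, which is maximal Cohen-Macaulay.
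\end{proof}

We close with the consequences for Question \ref{questions} (1).

\begin{cor}\label{consequences}
Let $R$ be any of the rings in Theorem \ref{introthm2}.
\begin{enumerate}
\item[$(1)$] There is a module $M$ such that, for every $\ell$, the ideal
\[\sum_{i=1}^\ell I_1(\partial_{n+i})=\sum_{i=1}^\ell\tr_R(\Omega^{n+i}_R(M))\qquad(n\gg0)\]
is not eventually constant. Over the ring in Example \ref{excodepth}, the analogous statement holds for $r\times r$ minors, for each $r\ge1$.
\item[$(2)$] For every $\ell\ge1$ there is a module whose syzygies have eventually periodic trace ideals of minimal period $\ell$. Sums of fewer than $\ell$ consecutive terms are not eventually constant.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $S$ be the set of powers of $2$. The sum then takes each of the values $\m$ and $\p$ infinitely often. For $r\times r$ minors use $M^{\oplus r}$. We have $I_r(\partial_n^{M^{\oplus r}})=I_1(\partial_n^M)^r$, and $s^r\in\m^r\setminus\p^r$. For (2), take $S=\ell\mathbb N$.
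\end{proof}

\end{document}
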